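\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of the semipositive Bergman kernel expansion]
{A short proof of the Bergman kernel expansion for semipositive line
bundles on a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Marinescu--Savale expansion of the Bergman
kernel of a semipositive line bundle on a Riemann surface, at points
where the curvature vanishes to finite order. It uses H\"ormander's
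estimate and integration by parts in the plane. We also show that their
asymptotic for the first Bochner eigenvalue needs an additional
hypothesis, and prove a corrected statement.
\end{abstract}

\maketitle

\section{Introduction}

The Bergman kernel of the powers $L^{k}$ of a positive line bundle has an
expansion in integer powers of $k$
\cite{Tian,Catlin,Zelditch,DLM}. In \cite{MS} Marinescu and Savale found
its counterpart for semipositive bundles on a Riemann surface, where
fractional powers appear at the zeros of the curvature. Their proof passes
through sub-Riemannian geometry on the unit circle bundle, a spectral gap
for the Bochner Laplacian, and resolvent expansions. The main purpose of
this article is to prove their theorem directly. We write down an
approximate peak section by a linear recursion and check that it is almost
holomorphic and almost reproducing.

A second result of \cite{MS}, extending work of Montgomery
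\cite{Montgomery}, concerns the smallest eigenvalue of the Bochner
Laplacian. Our proof of the Bergman kernel expansion does not need it. We
treat it separately, again by elementary means, and find that its
statement has to be modified.

\subsection{Statement of the main results}

Let $(L,h^{L})$ and $(F,h^{F})$ be a Hermitian holomorphic line bundle and
vector bundle on a compact Riemann surface $Y$ with a Hermitian metric. The
Chern curvature $R^{L}$ is called semipositive if $R^{L}(w,\bar w)\geq0$
for all $w\in T^{1,0}Y$. As in \cite{MS}, set
\begin{equation}
r_{y}\coloneqq2+\operatorname{ord}_{y}(R^{L}),\qquad y\in Y.\label{eq:ry}
\end{equation}
Denote by $\Pi_{k}$ the orthogonal projection of
$L^{2}(Y;F\otimes L^{k})$ onto $H^{0}(Y;F\otimes L^{k})$ and by
$\Pi_{k}(y,y')$ its Schwartz kernel. The main theorem is the following.

\begin{thm}\label{thm:Bergman}
Assume that $R^{L}$ is semipositive on $Y$ and let $y$ be a point with
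$r_{y}<\infty$. There are $c_{j}(y)\in\operatorname{End}(F_{y})$ such
that, for every $N\in\N$,
\begin{equation}
\Pi_{k}(y,y)=k^{2/r_{y}}\sum_{j=0}^{N}c_{j}(y)\,k^{-2j/r_{y}}
+O\big(k^{-2N/r_{y}}\big),\qquad k\to\infty.\label{eq:expansion}
\end{equation}
The coefficient $c_{0}(y)$ is a positive multiple of the identity, namely
the value at the origin of the Bergman kernel of the model Kodaira
Laplacian on $T_{y}Y$.
\end{thm}

This is \cite[Thm.~3]{MS}, in the local form due to Chiang \cite{Chiang}
in which finite order is required only at $y$. The coefficients are
produced by the recursion \eqref{eq:recursion} below.

For the second result, let $Y$ be a closed Riemannian manifold of
dimension $d$, and let $L$ and $F$ carry unitary connections. No
positivity is assumed, but $r\coloneqq\max_{y}r_{y}$ is finite. Write
$Y_{r}=\{r_{y}=r\}$ and $Y_{\leq s}=\{r_{y}\leq s\}$. Let $\lambda_{0}(k)$
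be the smallest eigenvalue of the Bochner Laplacian
$\Delta_{k}=\nabla^{*}\nabla$ on $F\otimes L^{k}$, and $\psi_{0}^{k}$ a
normalized eigensection for it. For a closed real $2$-form $b=da$ on
$\R^{d}$ put
\[
\mu(b)\coloneqq\inf\big\{\|(d-ia)u\|^{2}:\ u\in C_{c}^{\infty}(\R^{d}),\ \|u\|=1\big\}.
\]
Let $b_{j}(y)$ be the term of degree $j$ in the Taylor series of $iR^{L}$
in normal coordinates at $y$, and set
$C_{*}\coloneqq\inf_{y\in Y_{r}}\mu(b_{r-2}(y))$.

Write $\phi_{y,\ell}(x)=\exp_{y}(\ell x)$, where any orthonormal frame
identifies $T_{y}Y$ with $\R^{d}$. For an infinite set $S\subset\N$, let
$\mathcal{B}(S)$ consist of all locally uniform limits of sequences
\begin{equation}
k_{n}\,\phi_{y_{n},\eps_{n}}^{*}(iR^{L}),\qquad
\eps_{n}=k_{n}^{-1/r},\quad y_{n}\in Y,\quad S\ni k_{n}\to\infty.\label{eq:limit}
\end{equation}

\begin{thm}\label{thm:Bochner}
With the above notation the following hold.
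\begin{enumerate}
\item $ck^{2/r}\leq\lambda_{0}(k)\leq(C_{*}+o(1))k^{2/r}$ for some $c>0$
and large $k$, and
\begin{equation}
\liminf_{S\ni k\to\infty}k^{-2/r}\lambda_{0}(k)
=\inf_{b\in\mathcal{B}(S)}\mu(b).\label{eq:liminf}
\end{equation}
\item $|\psi_{0}^{k}|=O(k^{-\infty})$, locally uniformly on $Y_{\leq r-1}$.
\item $\lambda_{0}(k)\sim C_{*}k^{2/r}$, provided that for some $c>0$
\begin{equation}
\sum_{j=0}^{r-3}|b_{j}(y)|^{1/(r-2-j)}\geq c\operatorname{dist}(y,Y_{r}),
\qquad y\in Y.\label{eq:nondeg}
\end{equation}
\item There is a smooth connection on the trivial line bundle over a flat
$2$-torus, with $r=6$, for which $k^{-2/r}\lambda_{0}(k)$ has no limit.
\end{enumerate}
\end{thm}

Condition \eqref{eq:nondeg} is vacuous for $r=2$. It holds for magnetic
wells, by its term $j=0$. It also holds when $R^{L}$ vanishes
non-degenerately, in the sense of \cite{MS}, along a closed submanifold
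$Y_{r}$, by its term $j=r-3$. In \cite[Thm.~1]{MS} the conclusion of (3) is
asserted with no such condition, and (4) shows that this cannot be done.
The argument there treats a pointwise expansion as uniform in $y$, and so
misses the limits \eqref{eq:limit} in which $y_{n}$ approaches $Y_{r}$
slowly. The lower bound in (1), which is what the Bergman kernel theorem of
\cite{MS} uses, is unaffected. We do not discuss the Weyl law and the
eigenvalue expansion of \cite[Thm.~2]{MS}.

\subsection{Background and commentary}

The proof of Theorem \ref{thm:Bergman} in \cite{MS} rests on a spectral
gap of size $k^{2/r}$, obtained from the Rothschild--Stein subelliptic
estimate. It continues with finite propagation speed, an extension of the
Kodaira Laplacian to the plane, and the Helffer--Sj\"ostrand formula. The
positivity of $c_{0}$ is imported from the theory of finite type domains in
$\C^{2}$. The recent proof of Chiang \cite{Chiang} needs only a polynomial
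lower bound on the gap, following Hsiao and Marinescu \cite{HM}. It also
gives off-diagonal estimates and results in higher dimensions, which we do
not consider. It still works with extended Kodaira Laplacians, through
off-diagonal resolvent estimates and the Helffer--Sj\"ostrand formula.

Our proof has no resolvents, functional calculus or Sobolev estimates, and
no operator is extended. In holomorphic frames $\db$ does not depend on
$k$. Only the weight does, so the perturbation to be handled is
multiplication by a function. The scheme of an approximate reproducing
kernel corrected by H\"ormander's estimate goes back to Tian \cite{Tian}
and Berman, Berndtsson and Sj\"ostrand \cite{BBS}. The closest version is
that of Hezari, Kelleher, Seto and Xu \cite{HKSX}, who perturb the
Bargmann--Fock space in the positive case. At a zero of the curvature the
model weight can take negative values and its kernel is not explicit.
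Proposition \ref{prop:Hodge} replaces their Gaussian computations.

The individual tools are known. Estimates much stronger than Lemma
\ref{lem:coercive} and Proposition \ref{prop:Hodge} are due to Christ
\cite{Christ}; we prove what we need, using Agmon's weighted identity
\cite{Agmon}. Writing a Bergman kernel as the projection of a radial bump
function is Kerzman's device \cite{Kerzman}. A gap independent of $k$, as
in Proposition \ref{prop:gap}, was observed by Donnelly \cite{Donnelly}.

For Theorem \ref{thm:Bochner}, commutator bounds and localization to
polynomial fields are the methods of Montgomery \cite{Montgomery} and of
Helffer and Mohamed \cite{HeMo88,HeMo96}, and we claim no novelty for them.
The counterexample uses the fields $X^{4}-c$. Their quadratic analogues
occur in the work of Dauge, Miqueu and Raymond \cite{DMR}.

\subsection{Organization of the article}

Section \ref{sec:Fock} contains three facts about the model space, and
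Section \ref{sec:Kodaira} deduces Theorem \ref{thm:Bergman} from them.
These two sections are the whole proof of the main theorem. Section
\ref{sec:Bochner} and Appendix \ref{sec:model} are independent of them and
prove Theorem \ref{thm:Bochner}.

\section{Weighted Fock spaces}\label{sec:Fock}

Let $P$ be a real homogeneous polynomial of degree $r$ on $\C$ such that
$B\coloneqq P_{z\bar z}$ is non-negative and not identically zero. In
particular $r$ is even. Denote by $\langle\cdot,\cdot\rangle_{P}$ and
$\|\cdot\|_{P}$ the inner product and norm of
$L_{P}^{2}\coloneqq L^{2}(\C,e^{-P}dA)$, where $dA$ is Lebesgue measure.
Let $\mathcal{F}\subset L_{P}^{2}$ be the subspace of entire functions and
$\Pi$ the orthogonal projection onto it. The formal adjoint of
$\db=\partial/\partial\bar z$ is
\[
\vartheta g\coloneqq-e^{P}(e^{-P}g)_{z}=-g_{z}+P_{z}g .
\]
Since $[\db,\vartheta]=B$, we have
\begin{equation}
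\|\vartheta g\|_{P}^{2}=\|\db g\|_{P}^{2}+\int B|g|^{2}e^{-P}dA,
\qquad g\in C_{c}^{\infty}(\C).\label{eq:BK}
\end{equation}

\begin{lem}\label{lem:coercive}
There is $C_{P}>0$ with $\|g\|_{P}\leq C_{P}\|\vartheta g\|_{P}$ for all
$g\in C_{c}^{\infty}(\C)$.
\end{lem}

\begin{proof}
After a rotation, $c\coloneqq B(1)>0$. Then
$B(x+it)=c\prod_{j=1}^{r-2}(x-\alpha_{j}t)$ with $\alpha_{j}\in\C$. If
$B<c$, one of these factors has modulus less than one. So $\{B<c\}$ meets
each horizontal line in a set of length at most $2r$.

Put $q=|g|^{2}e^{-P}$. On each horizontal line,
$\max q\leq\frac12\int|q_{x}|\,dx\leq\int|q_{\bar z}|\,dx$. Moreover
$q_{\bar z}=(\bar g\,\db g-g\,\overline{\vartheta g})e^{-P}$, so
\eqref{eq:BK} gives
$\int|q_{\bar z}|\,dA\leq2\|g\|_{P}\|\vartheta g\|_{P}$. Integrating $q$
separately over $\{B\geq c\}$ and $\{B<c\}$, we obtain
\[
\|g\|_{P}^{2}\leq c^{-1}\int Bq\,dA+2r\int|q_{\bar z}|\,dA
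\leq c^{-1}\|\vartheta g\|_{P}^{2}+4r\|g\|_{P}\|\vartheta g\|_{P}.
\]
The lemma follows.
\end{proof}

Let $\mathcal{R}$ be the space of functions $a$ with
$(1+|z|)^{N}a\in L_{P}^{2}$ for every $N$. It is preserved by
multiplication by polynomials in $z,\bar z$.

\begin{prop}\label{prop:Hodge}
Every $a\in\mathcal{R}$ can be written, in the sense of distributions, as
$a=\Pi a+\vartheta g$ with both $\Pi a$ and $g$ in $\mathcal{R}$.
\end{prop}

\begin{proof}
Let $V\subset L_{P}^{2}$ be the closure of $C_{c}^{\infty}(\C)$ in the
graph norm of $\vartheta$. By Lemma \ref{lem:coercive}, $\vartheta V$ is
closed. Its orthogonal complement is $\ker\db=\mathcal{F}$. Hence
$a=\Pi a+\vartheta g$ with $g\in V$.

For $N\geq1$ and $\eta>0$ consider the bounded weight
\[
w=\big(\eta+(T^{2}+|z|^{2})^{-1}\big)^{-N},\qquad T=NC_{P}.
\]
It satisfies $|w_{z}|\leq w/(2C_{P})$, and multiplication by $w$ preserves
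$V$. Set $p=\vartheta(wg)$ and $q=w_{z}g$. Then
$\|q\|_{P}\leq\frac12\|p\|_{P}$ by Lemma \ref{lem:coercive}, while
\[
w\,\vartheta g=p+q,\qquad\vartheta(w^{2}g)=w(p-q).
\]
Since $a-\vartheta g$ is orthogonal to $\vartheta(w^{2}g)$, we have
$\langle p+q,p-q\rangle_{P}=\langle wa,p-q\rangle_{P}$. Taking real parts,
\[
\tfrac34\|p\|_{P}^{2}\leq\|p\|_{P}^{2}-\|q\|_{P}^{2}
\leq\tfrac32\|wa\|_{P}\|p\|_{P}.
\]
Thus $\|p\|_{P}\leq2\|wa\|_{P}$. It follows that
$\|wg\|_{P}\leq2C_{P}\|wa\|_{P}$ and
$\|w\,\vartheta g\|_{P}\leq3\|wa\|_{P}$. As $\eta\downarrow0$ the weight
increases to $(T^{2}+|z|^{2})^{N}$. Hence $g$, $\vartheta g$ and
$\Pi a=a-\vartheta g$ lie in $\mathcal{R}$.
\end{proof}

Fix a real radial function $\rho\in C_{c}^{\infty}(\{|z|<1\})$ with
integral one. By the mean value property, every $h$ holomorphic on the
unit disc satisfies
\begin{equation}
\langle h,\rho e^{P}\rangle_{P}=\int h\rho\,dA=h(0).\label{eq:mean}
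\end{equation}
Therefore $K\coloneqq\Pi(\rho e^{P})$ is the reproducing kernel of
$\mathcal{F}$ at the origin, and $K(0)=\|K\|_{P}^{2}$.

\begin{lem}\label{lem:positive}
$K(0)>0$.
\end{lem}

\begin{proof}
Otherwise $K=0$, so $\rho e^{P}=\vartheta g$ with $g\in L_{P}^{2}$. The
function $G=-\bar ge^{-P}$ then solves $\db G=\rho$, so it differs from
$\rho*\frac{1}{\pi z}$ by an entire function. By \eqref{eq:mean} this
convolution equals $\frac{1}{\pi z}$ for $|z|>1$. Hence $G=h/z$ on
$\{|z|>1\}$, where $h$ is entire and $h(0)=1/\pi$. The function
$|h|^{2}e^{P}=\exp(\log|h|^{2}+P)$ is subharmonic, so its means over circles
about the origin are at least $\pi^{-2}$. This gives the contradiction
\[
\|g\|_{P}^{2}\geq\int_{|z|>1}\frac{|h|^{2}e^{P}}{|z|^{2}}\,dA
\geq\frac{2}{\pi}\int_{1}^{\infty}\frac{ds}{s}=\infty.\qedhere
\]
\end{proof}

\section{Holomorphic sections of tensor powers}\label{sec:Kodaira}

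Throughout this section the hypotheses of Theorem \ref{thm:Bergman} are in
force, $y$ is fixed and $r\coloneqq r_{y}$. Norms and inner products of
sections are the $L^{2}$ ones on $Y$.

We quote the Kodaira--H\"ormander estimate
\cite[Ch.~VIII, Thm.~6.1]{Demailly} in the following form. Let $E$ be a
Hermitian holomorphic vector bundle on $Y$ with
$R^{E\otimes T^{1,0}Y}(w,\bar w)\geq|w|^{2}\operatorname{Id}$ for all
$w\in T^{1,0}Y$. Then each $\alpha\in\Omega^{0,1}(Y;E)$ equals $\db t$ for
a smooth section $t$ with $\|t\|\leq C\|\alpha\|$, where $C$ is an absolute
constant.

\begin{prop}\label{prop:gap}
There is $C>0$ such that $\|u-\Pi_{k}u\|\leq C\|\db u\|$ for all large $k$
and all $u\in C^{\infty}(Y;F\otimes L^{k})$.
\end{prop}

\begin{proof}
The form $iR^{L}$ is non-negative and not identically zero, so it has
positive integral. Solving a Poisson equation, we find a smooth real
function $\psi$ such that $h^{L}e^{-\psi}$ has positive curvature $R_{+}$.
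The metric $h^{F}\otimes(h^{L})^{k}e^{-m\psi}$ on $E=F\otimes L^{k}$ has
curvature $R^{F}+(k-m)R^{L}+mR_{+}$. For a fixed large $m$ it satisfies the
above hypothesis for all $k\geq m$. It differs from the original metric by
the fixed factor $e^{-m\psi}$. We can thus solve $\db t=\db u$ with
$\|t\|\leq C\|\db u\|$ in the original metric, with $C$ independent of $k$.
As $u-t$ is holomorphic, $\|u-\Pi_{k}u\|\leq\|t\|$.
\end{proof}

\subsection{Rescaling}

Choose a holomorphic coordinate $z$ centered at $y$ in which the area form
equals $dA$ at $y$. Choose a holomorphic frame of $F$, orthonormal at $y$,
and a holomorphic frame of $L$, of squared norm $e^{-\varphi}$. Since
$R^{L}=\partial\db\varphi$ vanishes to order $r-2$, the Taylor polynomial of
$\varphi$ of degree $r-1$ is harmonic. We remove it by changing the frame
of $L$. Then
\[
\varphi(z)=P(z)+\sum_{\alpha+\beta=r+1}z^{\alpha}\bar z^{\beta}
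\varphi_{\alpha\beta}(z),
\]
with $P$ as in Section \ref{sec:Fock} and $\varphi_{\alpha\beta}$ smooth.
Let $H(z)$ be the matrix of $h^{F}$ multiplied by the density of the area
form, so that $H(0)=\operatorname{Id}$.

Set $\eps=k^{-1/r}$ and $z=\eps\zeta$. We work on the disc
$D_{\eps}=\{|\zeta|<\eps^{-1/(r+1)}\}$, which corresponds to a shrinking
neighborhood of $y$. On it, sections of $F\otimes L^{k}$ are identified
through the frames with $F_{y}$-valued functions of $\zeta$. We apply the
results of Section \ref{sec:Fock} to such functions componentwise. If $u$
is supported in $D_{\eps}$, then
\begin{equation}
\langle s,u\rangle=\eps^{2}\langle s,Wu\rangle_{P},\qquad
W\coloneqq H(\eps\zeta)\exp\Big(-\sum_{\alpha+\beta=r+1}
\eps\zeta^{\alpha}\bar\zeta^{\beta}\varphi_{\alpha\beta}(\eps\zeta)\Big).
\label{eq:W}
\end{equation}
The matrix $W$ is a fixed smooth function of the quantities $\eps\zeta$,
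$\eps\bar\zeta$ and $\eps\zeta^{\alpha}\bar\zeta^{\beta}$, all of which are
bounded on $D_{\eps}$. Hence $W$ and $W^{-1}$ are uniformly bounded there,
and for every section $s$
\begin{equation}
\|s\|_{L_{P}^{2}(D_{\eps})}\leq C\eps^{-1}\|s\|.\label{eq:norms}
\end{equation}
Taylor's formula in these quantities gives, uniformly on $D_{\eps}$,
\begin{equation}
W=\sum_{j<N}\eps^{j}W_{j}(\zeta)
+O\big(\eps^{N}(1+|\zeta|)^{N(r+1)}\big),\label{eq:Taylor}
\end{equation}
where the $W_{j}$ are matrix polynomials and $W_{0}=\operatorname{Id}$.
Since $r$ is even, each of the quantities is $\eps$ times a monomial of odd
degree. Therefore $W_{j}(-\zeta)=(-1)^{j}W_{j}(\zeta)$.

\subsection{Bergman kernel expansion}

\begin{proof}[Proof of Theorem \ref{thm:Bergman}]
Fix $v\in F_{y}$ and $N\geq1$. Let $\sigma=\Pi_{k}(\cdot,y)v$ be the
holomorphic section determined by
$\langle s,\sigma\rangle=\langle s(0),v\rangle$ for all
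$s\in H^{0}(Y;F\otimes L^{k})$. As the frames are orthonormal at $y$, we
have $\sigma(0)=\Pi_{k}(y,y)v$.

\smallskip
\emph{The approximate kernel.} Define entire functions, independent of
$k$, by
\begin{equation}
f_{0}=Kv,\qquad f_{j}=-\Pi\sum_{i=1}^{j}W_{i}f_{j-i}\quad(j\geq1).
\label{eq:recursion}
\end{equation}
By Proposition \ref{prop:Hodge} and induction, $f_{j}\in\mathcal{R}$ and
there are $g_{j}\in\mathcal{R}$ with
\[
f_{0}=\rho e^{P}v+\vartheta g_{0},\qquad
\sum_{i=0}^{j}W_{i}f_{j-i}=\vartheta g_{j}\quad(j\geq1).
\]
Put $f=\sum_{j<N}\eps^{j}f_{j}$ and $g=\sum_{j<N}\eps^{j}g_{j}$. Then
\eqref{eq:Taylor} gives
\begin{equation}
Wf=\rho e^{P}v+\vartheta g+E\quad\text{on }D_{\eps},\qquad
\|E\|_{L_{P}^{2}(D_{\eps})}=O(\eps^{N}).\label{eq:approx}
\end{equation}
Let $\chi(\zeta)=\chi_{0}(\eps^{1/(r+1)}\zeta)$, where $\chi_{0}$ is a real
smooth cutoff supported in the open unit disc and equal to one for
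$|\zeta|\leq\frac12$. Then $u\coloneqq\chi f$ is a smooth section of
$F\otimes L^{k}$ over $Y$. By the definition of $\mathcal{R}$, the
$L_{P}^{2}$ norms of $f$ and $g$ over the support of $d\chi$ are
$O(\eps^{\infty})$.

\smallskip
\emph{It is almost holomorphic.} Since $f$ is entire,
$\|\db u\|\leq C\|(\db\chi)f\|_{P}=O(\eps^{\infty})$. Proposition
\ref{prop:gap} gives
\begin{equation}
\|u-\Pi_{k}u\|=O(\eps^{\infty}).\label{eq:hol}
\end{equation}

\smallskip
\emph{It is almost reproducing.} Let $s\in H^{0}(Y;F\otimes L^{k})$. By
\eqref{eq:W}, \eqref{eq:approx} and \eqref{eq:mean},
\[
\eps^{-2}\langle s,u\rangle=\langle\chi s,Wf\rangle_{P}
=\langle s(0),v\rangle+\langle(\db\chi)s,g\rangle_{P}
+\langle\chi s,E\rangle_{P}.
\]
By \eqref{eq:norms} the last two terms are at most $C\eps^{N-1}\|s\|$. So
$|\langle s,u-\eps^{2}\sigma\rangle|\leq C\eps^{N+1}\|s\|$ for all
holomorphic $s$, that is,
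\begin{equation}
\|\Pi_{k}u-\eps^{2}\sigma\|=O(\eps^{N+1}).\label{eq:rep}
\end{equation}

\smallskip
\emph{Conclusion.} From \eqref{eq:hol}, \eqref{eq:rep} and
\eqref{eq:norms}, the holomorphic function $f-\eps^{2}\sigma$ has $L^{2}$
norm $O(\eps^{N})$ on $\{|\zeta|<1\}$. By \eqref{eq:mean} its value at the
origin obeys the same bound. Thus
\[
\Pi_{k}(y,y)v=\eps^{-2}\Big[\sum_{j<N}\eps^{j}f_{j}(0)+O(\eps^{N})\Big].
\]
As $P$ is even, $\Pi$ commutes with $\zeta\mapsto-\zeta$. By
\eqref{eq:recursion} and induction, $f_{j}$ has the parity of $j$, so
$f_{j}(0)=0$ for odd $j$. Replacing $N$ by $2N+2$ proves
\eqref{eq:expansion} with $c_{j}(y)v=f_{2j}(0)$.

Finally $c_{0}(y)=K(0)\operatorname{Id}$, which is positive by Lemma
\ref{lem:positive}. The trivial bundle on $T_{y}Y=\C$ with metric $e^{-P}$
has as its curvature the leading Taylor term of $R^{L}$. Up to a unitary
change of gauge it is therefore the model bundle of \cite{MS}, and $K(0)$
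is the model Bergman kernel at the origin.
\end{proof}

\section{The Bochner Laplacian}\label{sec:Bochner}

We turn to the setting of Theorem \ref{thm:Bochner}, so now
$r=\max_{y}r_{y}$. Write $Q(u)=\|\nabla u\|^{2}/\|u\|^{2}$ for a non-zero
smooth section $u$ of $F\otimes L^{k}$.

We use the standard IMS localization. For small $\ell$ there is a partition
$\sum\chi_{i}^{2}=1$, subordinate to balls of radius $\ell$, with
$\sum|d\chi_{i}|^{2}\leq C_{0}\ell^{-2}$. Since
$\sum\|\nabla(\chi_{i}u)\|^{2}=\|\nabla u\|^{2}+\sum\||d\chi_{i}|u\|^{2}$,
some non-zero piece satisfies
\begin{equation}
Q(\chi_{i}u)\leq Q(u)+C_{0}\ell^{-2}.\label{eq:IMS}
\end{equation}

Taylor's formula gives, uniformly in $y$ and locally uniformly on $\R^{d}$
with all derivatives,
\begin{equation}
\phi_{y,\ell}^{*}(iR^{L})=\sum_{j=0}^{r-2}\ell^{j+2}b_{j}(y)+O(\ell^{r+1}).
\label{eq:curvTaylor}
\end{equation}
Set $\beta(y,\ell)=\sum_{j=0}^{r-2}\ell^{j+2}|b_{j}(y)|$, where $|\cdot|$
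is any rotation invariant norm. For $\ell\leq1$ and $s\leq r$ we have
$\beta\geq c\ell^{s}$ on each compact subset of the open set $Y_{\leq s}$.
In particular $\beta\geq c\ell^{r}$ on $Y$. By \eqref{eq:curvTaylor}, a
sequence \eqref{eq:limit} is locally bounded exactly when
$k_{n}\beta(y_{n},\eps_{n})$ is bounded. In that case a subsequence
converges with all derivatives.

\begin{lem}\label{lem:compact}
Let $u_{n}\neq0$ be sections of $F\otimes L^{k_{n}}$ supported in balls
$B(y_{n},\ell_{n})$, with $\ell_{n}\to0$ and $Q(u_{n})=O(\ell_{n}^{-2})$.
Then $k_{n}\beta(y_{n},\ell_{n})$ is bounded.
\end{lem}

\begin{proof}
Write $\beta_{n}=\beta(y_{n},\ell_{n})$ and suppose that
$k_{n}\beta_{n}\to\infty$ along a subsequence. Pull everything back to the
unit ball by $\phi_{n}=\phi_{y_{n},\ell_{n}}$, and normalize $u_{n}$ in
$L^{2}(dx)$. Then $\nabla u_{n}$ is bounded in $L^{2}$. By Kato's inequality
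and Rellich's theorem, we may assume that $|u_{n}|\to v$ in $L^{2}$, with
$\|v\|=1$. By \eqref{eq:curvTaylor} we may also assume that
$\beta_{n}^{-1}\phi_{n}^{*}(iR^{L})$ converges uniformly to a polynomial
form $b$, with some component $b_{pq}\not\equiv0$. Integration by parts
gives
\[
\int b_{pq}\,\big\langle i[\nabla_{p},\nabla_{q}]u_{n},u_{n}\big\rangle\,dx=O(1).
\]
Here $i[\nabla_{p},\nabla_{q}]=k_{n}\phi_{n}^{*}(iR^{L})_{pq}+O(\ell_{n}^{2})$.
Dividing by $k_{n}\beta_{n}$ yields $\int b_{pq}^{2}v^{2}dx=0$. This is
impossible, since the zero set of $b_{pq}$ has measure zero.
\end{proof}

\subsection{Smallest eigenvalue}

\begin{proof}[Proof of Theorem \ref{thm:Bochner}, (1)--(3)]
We first show that, for $s\leq r$, a compact set
$\mathcal{K}\subset Y_{\leq s}$ and large $k$,
\begin{equation}
Q(u)\geq ck^{2/s}\qquad\text{if }\operatorname{supp}u\subset\mathcal{K}.
\label{eq:lower}
\end{equation}
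If not, there are such $u_{n}$ with $k_{n}\to\infty$ and
$Q(u_{n})=o(k_{n}^{2/s})$. Apply \eqref{eq:IMS} with
$\ell_{n}^{-2}=Q(u_{n})+k_{n}^{1/s}$. Lemma \ref{lem:compact} gives points
$y_{n}$ within $\ell_{n}$ of $\mathcal{K}$ for which
$k_{n}\beta(y_{n},\ell_{n})$ is bounded. But this quantity is at least
$ck_{n}\ell_{n}^{s}\to\infty$. So \eqref{eq:lower} holds, and the case $s=r$
is the lower bound in (1).

Next suppose that \eqref{eq:limit} converges to $b$. Trivialize the bundles
by parallel transport along rays from $y_{n}$. The rescaled metrics
converge locally uniformly to the Euclidean one, and the rescaled
connections to $d-ia$ with $da=b$. Transplanting test functions gives
$\limsup_{n}\eps_{n}^{2}\lambda_{0}(k_{n})\leq\mu(b)$. This proves
``$\leq$'' in \eqref{eq:liminf}. With $y_{n}=y\in Y_{r}$ fixed, it also
proves the upper bound in (1).

Conversely, let $k_{n}\in S$ realize the lower limit $\Lambda$ in
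\eqref{eq:liminf}, and fix $M\geq1$. Apply \eqref{eq:IMS} to
$\psi_{0}^{k_{n}}$ with $\ell_{n}=M\eps_{n}$. We obtain sections $u_{n}$
supported in balls $B(y_{n},M\eps_{n})$ with
$\eps_{n}^{2}Q(u_{n})\leq\Lambda+C_{0}M^{-2}+o(1)$. By Lemma
\ref{lem:compact}, $k_{n}\beta(y_{n},\eps_{n})$ is bounded, so a
subsequence of \eqref{eq:limit} converges to some $b\in\mathcal{B}(S)$. The
rescaled $u_{n}$ are supported in a fixed ball. Using their components as
test functions gives $\mu(b)\leq\Lambda+C_{0}M^{-2}$. Letting $M\to\infty$
completes the proof of (1).

For (2), let $\chi\in C_{c}^{\infty}(Y_{\leq r-1})$ be real and write
$\psi=\psi_{0}^{k}$. Then
$\|\nabla(\chi\psi)\|^{2}=\lambda_{0}(k)\|\chi\psi\|^{2}+\||d\chi|\psi\|^{2}$.
By (1) and \eqref{eq:lower} with $s=r-1$,
\[
\|\chi\psi\|\leq Ck^{-1/(r-1)}\||d\chi|\psi\|
\]
for large $k$. Iterating with nested cutoffs gives
$\|\chi\psi\|=O(k^{-\infty})$. In a fixed trivialization, $\Delta_{k}$ has
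principal part independent of $k$ and coefficients polynomial in $k$.
Interior elliptic estimates therefore give the pointwise bound, with the
loss of only a fixed power of $k$.

For (3), suppose that \eqref{eq:limit} converges to $b$. Then
$|b_{j}(y_{n})|=O(\eps_{n}^{r-2-j})$, so by \eqref{eq:nondeg} there are
$y_{n}'\in Y_{r}$ at distance $O(\eps_{n})$ from $y_{n}$. Along a
subsequence $y_{n}'\to y\in Y_{r}$, the rescaled curvatures centered at
$y_{n}'$ converge to $b_{r-2}(y)$, and the transition maps between the two
rescaled charts converge to a Euclidean motion. Hence
$\mu(b)=\mu(b_{r-2}(y))\geq C_{*}$, and (3) follows from (1).
\end{proof}

\subsection{A counterexample}

On $Y=(\R/2\pi\mathbb{Z})^{2}$ take $F$ trivial of rank one and
\[
\nabla^{L}=d-i\Big(\tfrac15\sin^{5}x_{1}+\tfrac13f(x_{2})\sin^{3}x_{1}
+g(x_{2})\sin x_{1}\Big)dx_{2}.
\]
Here $f,g$ are smooth, satisfy $|f|+|g|<1$, vanish to order at least five
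at $0$, and have no other common zero. Then $iR^{L}=B\,dx_{1}\wedge dx_{2}$
with
\[
B=\cos x_{1}\cdot q(\sin x_{1}),\qquad
q(\sigma)=\sigma^{4}+f(x_{2})\sigma^{2}+g(x_{2}).
\]
Where $\cos x_{1}=0$ we have $\partial_{1}B\neq0$. Elsewhere $\sin x_{1}$ is
a local coordinate. It follows that $r=6$ and $Y_{6}=\{(0,0),(\pi,0)\}$,
with leading terms $\pm X_{1}^{4}$. Identifying $2$-forms with functions,
we get $C_{*}=\mu(X_{1}^{4})$.

\begin{proof}[Proof of Theorem \ref{thm:Bochner} (4)]
Choose $f=p^{2}\cos\theta$ and $g=p^{4}\sin\theta$, where
\[
p(x_{2})=\exp\big(-1/\sin^{2}(x_{2}/2)\big),\qquad\theta=\log\log(1/p).
\]
These extend by zero to smooth functions which are flat at $0$, and
\begin{equation}
|f'|\leq Cp^{2}|\log p|^{3/2},\qquad|g'|\leq Cp^{4}|\log p|^{3/2}.
\label{eq:slow}
\end{equation}
The sequence $\log\log k^{1/6}$ tends to infinity with increments tending
to zero. So there are infinite sets $S_{\pm}\subset\N$ along which it
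converges to $\pm\pi/2$ modulo $2\pi$. We claim that, up to sign and
Euclidean motions,
\begin{equation}
\mathcal{B}(S_{\pm})=\{X_{1}^{4}\pm\tau^{4}:\ \tau\geq0\}.\label{eq:Bpm}
\end{equation}

Suppose that $\eps^{-4}B(y+\eps X)$ converges along a sequence of points
$y=(x_{1},x_{2})$ and of $\eps=k^{-1/6}$, $k\in S_{\pm}$. Then
$\partial_{1}^{j}B(y)=O(\eps^{4-j})$ for $j\leq3$. Hence $\cos x_{1}$ stays
away from zero and $q^{(j)}(\sin x_{1})=O(\eps^{4-j})$. Taking $j=3,2,0$ in
turn gives
\[
\sin x_{1}=O(\eps),\qquad f(x_{2})=O(\eps^{2}),\qquad g(x_{2})=O(\eps^{4}).
\]
Thus $p(x_{2})=O(\eps)$, and we may assume that $p(x_{2})/\eps\to\tau$. If
$\tau>0$, then $\theta(x_{2})=\log\log(1/\eps)+o(1)$. In all cases,
therefore, $\eps^{-2}f(x_{2})\to0$ and $\eps^{-4}g(x_{2})\to\pm\tau^{4}$. By
\eqref{eq:slow} and the Lipschitz continuity of $p$, the same limits hold
at $x_{2}+\eps X_{2}$, locally uniformly in $X_{2}$. So the limit field is
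$X_{1}^{4}\pm\tau^{4}$, up to sign and translation. Every $\tau$ occurs, on
taking $x_{1}=0$ and $p(x_{2})=\tau\eps$. This proves \eqref{eq:Bpm}.

By \eqref{eq:liminf} and Proposition \ref{prop:model} below, the lower
limit of $k^{-1/3}\lambda_{0}(k)$ equals $C_{*}$ along $S_{+}$ and is
strictly smaller along $S_{-}$.
\end{proof}

\begin{example}
The value $C_{*}$ can be wrong even for real analytic data. Take $f=0$ and
$g=-\frac12\sin^{6}(x_{2}/2)$. Rescaling at the points $(0,x_{2})$ with
$g(x_{2})=-c\eps^{4}$ produces the limit $X_{1}^{4}-c$, for any $c>0$. Hence
$\liminf k^{-1/3}\lambda_{0}(k)<C_{*}$.
\end{example}

\appendix

\section{A family of model operators}\label{sec:model}

\begin{prop}\label{prop:model}
On $\R^{2}$ one has $\mu(X_{1}^{4}+c)\geq\mu(X_{1}^{4})$ for $c\geq0$, and
$\mu(X_{1}^{4}+c)<\mu(X_{1}^{4})$ for $c<0$ sufficiently close to zero.
\end{prop}

\begin{proof}
Use the potential $(\frac15X_{1}^{5}+cX_{1})\,dX_{2}$ and take the Fourier
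transform in $X_{2}$. The dual variable can be written as
$\frac15\xi^{5}+c\xi$, since this polynomial maps $\R$ onto $\R$. We obtain
$\mu(X_{1}^{4}+c)=\inf_{\xi}E(c,\xi)$, where $E(c,\xi)$ is the lowest
eigenvalue of
\[
-\partial_{X}^{2}+(X-\xi)^{2}\big(m(X,\xi)+c\big)^{2},\qquad
m(X,\xi)=\int_{0}^{1}\big(\xi+s(X-\xi)\big)^{4}ds.
\]
As $m\geq0$, the potential increases with $c\geq0$. This proves the first
claim.

The quartic form $m$ is positive definite, so $m\geq\delta\xi^{4}$ for some
$\delta>0$. Comparison with a harmonic oscillator gives
$E(0,\xi)\geq\delta\xi^{4}$. The continuous function $E(0,\cdot)$ therefore
attains its minimum at some $\xi$. Let $u$ be the corresponding normalized
ground state, which decays rapidly. Its energy, as a function of $c$, has
derivative $2\int(X-\xi)^{2}m|u|^{2}dX>0$ at $c=0$. Hence
$E(c,\xi)<E(0,\xi)=\mu(X_{1}^{4})$ for small negative $c$.
\end{proof}

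\end{document}
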